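\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\newcommand{\dsl}{\mathbin{/\mkern-6mu/}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bw}{\mathbf w}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem*{ex*}{Example}

\title[Cauchy identities for canonical Grothendieck polynomials]{A short proof of the Cauchy identities for canonical Grothendieck polynomials and their duals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Cauchy and dual Cauchy identities for canonical Grothendieck polynomials together, by telescoping sums in the rows of a determinant. The skew and inhomogeneous versions are included.
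\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the $K$-theory of flag varieties, the role of Schubert polynomials is played by the Grothendieck polynomials of Lascoux and Sch\"utzenberger \cite{LS}. Those attached to Grassmannians are symmetric, and deform the Schur polynomials $s_\lambda$ by terms of higher degree. Their duals for the Hall inner product were described by Lam and Pylyavskyy \cite{LP}. Yeliussizov \cite{Y17} extended both to two-parameter families, the \emph{canonical Grothendieck polynomials} $G^{(\alpha,\beta)}_\lambda$ and their \emph{duals} $g^{(\alpha,\beta)}_\lambda$, and gave branching formulas which build them one variable at a time.

In \cite{GZJ}, Gunna and Zinn-Justin realised these branching formulas as solvable lattice models, and used the models to prove the \emph{Cauchy identities}
\begin{align}
\label{C1}
\sum_\lambda G^{(-\alpha,-\beta)}_\lambda(x_1,\dots,x_m)\,g^{(\alpha,\beta)}_\lambda(y_1,\dots,y_n)&=\prod_{i=1}^m\prod_{j=1}^n\frac1{1-x_iy_j},\\
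\label{C2}
\sum_\lambda G^{(-\beta,-\alpha)}_{\lambda'}(x_1,\dots,x_m)\,g^{(\alpha,\beta)}_\lambda(y_1,\dots,y_n)&=\prod_{i=1}^m\prod_{j=1}^n(1+x_iy_j),
\end{align}
as well as skew and inhomogeneous versions. They obtain \eqref{C1} from an RLL relation, checked case by case, and \eqref{C2} from a further inversion relation between transfer matrices. The point of such a proof is that it starts from the explicit branching formulas; if $g^{(\alpha,\beta)}_\lambda$ is only known as a dual basis, then \eqref{C1} restates its definition. We therefore take the branching formulas as definitions, and assume nothing about duality, symmetry, or the involution $\omega\colon s_\lambda\mapsto s_{\lambda'}$.

Several other approaches are known. For $\alpha=0$, Lascoux and Naruse \cite{LN} proved a finite form of \eqref{C1}, Numata \cite{Nu} gave a bijection, and Yeliussizov \cite{Y19} derived the skew identities from local relations between Schur operators. Hwang, Jang, Kim, Song and Song \cite{H1} replaced $\alpha,\beta$ by sequences of parameters and defined both families by determinants. They prove the duality and compute the action of $\omega$ through Schur and skew Schur expansions, and they match the determinants with tableaux in \cite{H2}. Iwao, Motegi and Scrimshaw \cite[Theorem 4.7]{IMS} proved the skew identities for these refined families with free fermions. The closest argument to ours is in \cite[Section 8]{Y17}, where the branching formula for $g^{(\alpha,\beta)}_\lambda$ is deduced from \eqref{C1} and a Pieri rule for $G^{(\alpha,\beta)}_\lambda$; Pieri rules for $\alpha=0$ go back to Lenart \cite{Le}. In \cite{Y17} the action of $\omega$, which turns \eqref{C1} into \eqref{C2}, is a separate theorem, proved with noncommutative Schur functions.

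In this paper we use Yeliussizov's link in the opposite direction, from the Pieri rule to the Cauchy identity. The identities are not new; the contribution is the short proof, which rests on two observations. The branching weights of $g^{(\alpha,\beta)}_\lambda$ and $g^{(\beta,\alpha)}_{\lambda'}$ are specialisations of a single product over boxes, so that \eqref{C1} and \eqref{C2} become one statement. Moreover, the sum over the length of one row telescopes, leaving two unwanted terms, each of which repeats a row of a determinant. No $R$-matrix, operator algebra, Schur expansion or determinantal formula for $g_\lambda$ is needed.

Section \ref{s:branch} defines the polynomials and derives the bialternant formula for $G_\lambda$. Section \ref{s:gen} identifies the inhomogeneous polynomials of \cite{GZJ} as special cases; it is not needed for \eqref{C1} and \eqref{C2}. Section \ref{s:pieri} contains the telescoping argument, and Section \ref{s:cauchy} reads off the identities.

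\section{Branching formulas}
\label{s:branch}

\subsection{Conventions}
The box $(i,j)$ of a Young diagram lies in row $i$ from the top and column $j$ from the left. We write $\lambda'$ for the transpose of $\lambda$ and $\ell(\lambda)$ for its number of rows. The shape $\lambda/\mu$ is a horizontal strip if $\lambda_{i+1}\le\mu_i\le\lambda_i$ for all $i$.

Following \cite{H1}, we attach a parameter $\alpha_j$ to each column and a parameter $\beta_i$ to each row. This does not lengthen the proofs. By \emph{constant parameters} we mean $\alpha_j=\alpha$ and $\beta_i=\beta$ for all $i,j$. All identities are between formal series in the $x$ variables, with coefficients polynomial in the remaining variables. We abbreviate $\bx=(x_1,\dots,x_m)$, $\by=(y_1,\dots,y_n)$ and $\bw=(w_1,\dots,w_n)$.

\subsection{Canonical Grothendieck polynomials}
Let $T(x)$ be the matrix indexed by partitions with entries
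\begin{equation}
\label{defG}
\bra\mu T(x)\ket\lambda=\prod_{(i,j)\in\lambda/\mu}\frac{x}{1+\alpha_jx}\ \prod_{i:\ \mu_i>\lambda_{i+1}}\frac{1-\beta_ix}{1+\alpha_{\mu_i}x}
\end{equation}
if $\lambda/\mu$ is a horizontal strip, and $0$ otherwise. Put
\[
G_{\lambda\dsl\mu}(\bx)=\bra\mu T(x_1)\cdots T(x_m)\ket\lambda,\qquad G_\lambda=G_{\lambda\dsl\varnothing}.
\]
For constant parameters this is the branching formula of $G^{(-\alpha,-\beta)}_\lambda$ \cite[Proposition 8.8]{Y17}. It is immediate that $G_\varnothing=1$, that $G_\lambda(\bx)=0$ if $\ell(\lambda)>m$, and that
\begin{equation}
\label{lowest}
G_{\lambda\dsl\mu}(\bx)=s_{\lambda/\mu}(\bx)+\text{terms of degree greater than }|\lambda/\mu|.
\end{equation}
The last property makes the sums over partitions below converge.

We use the reciprocal variables $u=1/x$ and $u_s=1/x_s$. For $i\ge1$ and $k\ge0$, set
\[
f_{i,k}(u)=\frac{(u-\beta_1)\cdots(u-\beta_{i-1})}{(u+\alpha_1)\cdots(u+\alpha_k)}.
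\]
Write $[\varphi_1,\dots,\varphi_m]=\det(\varphi_i(u_s))_{1\le i,s\le m}$ for functions $\varphi_i$ of $u$, and $\Delta_m=\prod_{1\le r<s\le m}(u_s-u_r)$.

The next formula is the original definition of these polynomials in \cite{Y17,H1}, up to the signs of the parameters. We derive it from \eqref{defG} by the row operations classically used for Schur polynomials.

\begin{prop}
\label{p:det}
If $\ell(\lambda)\le m$, then $\Delta_m\,G_\lambda(\bx)=[f_{1,\lambda_1},\dots,f_{m,\lambda_m}]$.
\end{prop}

\begin{proof}
The case $m=0$ is trivial. To pass from $m$ to $m+1$, let $v=u_{m+1}$ and $\rho_{i,k}=f_{i,k}(u)/f_{i,k}(v)$. Then
\[
\frac{\rho_{i,k}-\rho_{i+1,k}}{v-u}=\frac{\rho_{i,k}}{v-\beta_i},\qquad
\frac{\rho_{i,k}-\rho_{i,k-1}}{v-u}=\frac{\rho_{i,k}}{v+\alpha_k},
\]
and therefore
\begin{equation}
\label{rho}
\frac{\rho_{i,\lambda_i}-\rho_{i+1,\lambda_{i+1}}}{v-u}
=\frac{\rho_{i,\lambda_{i+1}}}{v-\beta_i}+\sum_{\lambda_{i+1}<k\le\lambda_i}\frac{\rho_{i,k}}{v+\alpha_k}.
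\end{equation}
The last column of $[\rho_{1,\lambda_1},\dots,\rho_{m+1,\lambda_{m+1}}]$ consists of ones. Subtract row $i+1$ from row $i$ for $i=1,\dots,m$, expand along the last column, and divide each remaining column $s$ by the factor $v-u_s$ of $\Delta_{m+1}/\Delta_m$. This leaves the $m\times m$ determinant with rows \eqref{rho}. By multilinearity and induction, $[f_{1,\lambda_1},\dots,f_{m+1,\lambda_{m+1}}]/\Delta_{m+1}$ equals
\[
\sum_\mu G_\mu(\bx)\,\frac{f_{m+1,\lambda_{m+1}}(v)}{(v-\beta_1)\cdots(v-\beta_m)}\prod_{i=1}^m\frac{f_{i,\lambda_i}(v)}{f_{i,\mu_i}(v)}\prod_{i:\ \mu_i>\lambda_{i+1}}\frac{v-\beta_i}{v+\alpha_{\mu_i}},
\]
summed over all $\mu$ such that $\ell(\mu)\le m$ and $\lambda/\mu$ is a horizontal strip. The coefficient of $G_\mu(\bx)$ is \eqref{defG} at $x=1/v$, so the sum is $G_\lambda(\bx,x_{m+1})$.
\end{proof}

\subsection{Dual canonical Grothendieck polynomials}
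Let $y,w$ be variables and $\nu\subseteq\lambda$. Give the box $(i,j)$ of $\lambda/\nu$ the weight $p_{ij}+q_{ij}$, where
\begin{equation}
\label{defg}
p_{ij}=\begin{cases}\beta_{i-1}&\text{if }(i-1,j)\in\lambda/\nu,\\ y&\text{otherwise,}\end{cases}
\qquad
q_{ij}=\begin{cases}\alpha_j&\text{if }(i,j+1)\in\lambda/\nu,\\ w&\text{otherwise.}\end{cases}
\end{equation}
Let $\bra\nu t(y|w)\ket\lambda$ be the product of these weights, or $0$ if $\nu\not\subseteq\lambda$, and put
\[
g_{\lambda/\nu}(\by|\bw)=\bra\nu t(y_1|w_1)\cdots t(y_n|w_n)\ket\lambda,\qquad g_\lambda=g_{\lambda/\varnothing}.
\]

\begin{ex*}
The boxes of $(4,3,1)/(1,1)$ have the following weights:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{cccc}
\cline{2-4}
\multicolumn{1}{c|}{}&\multicolumn{1}{c|}{y+\alpha_2}&\multicolumn{1}{c|}{y+\alpha_3}&\multicolumn{1}{c|}{y+w}\\
\cline{2-4}
\multicolumn{1}{c|}{}&\multicolumn{1}{c|}{\beta_1+\alpha_2}&\multicolumn{1}{c|}{\beta_1+w}&\\
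\cline{1-3}
\multicolumn{1}{|c|}{y+w}&&&\\
\cline{1-1}
\end{array}
\]
\end{ex*}

Suppose that $\lambda/\nu$ has $r$ nonempty rows, $c$ nonempty columns and $b$ edge-connected components. Then $c$ of its boxes have no upper neighbour in $\lambda/\nu$, and $r$ have no right neighbour. Exactly $b$ have neither, namely the last box in the top row of each component. Hence, for constant parameters,
\[
g_{\lambda/\nu}(y|w)=(y+w)^b\,(y+\alpha)^{c-b}\,(\beta+w)^{r-b}\,(\alpha+\beta)^{|\lambda/\nu|-r-c+b}.
\]
At $w=0$ this is the branching weight of $g^{(\alpha,\beta)}_\lambda$ \cite[Theorem 8.6]{Y17}. The expression is unchanged if we transpose the shape and exchange $(y,\alpha)$ with $(w,\beta)$. Thus, for constant parameters,
\begin{equation}
\label{two}
g_{\lambda/\nu}(\by|0)=g^{(\alpha,\beta)}_{\lambda/\nu}(\by),\qquad
g_{\lambda/\nu}(0|\bw)=g^{(\beta,\alpha)}_{\lambda'/\nu'}(\bw).
\end{equation}

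\section{Generalised polynomials}
\label{s:gen}

In \cite[Section 4]{GZJ}, the families $G^\gamma_\lambda=G^{(0,-\gamma)}_\lambda$, $g^\gamma_\lambda=g^{(0,\gamma)}_\lambda$, $J^\gamma_\lambda=G^{(-\gamma,0)}_{\lambda'}$ and $j^\gamma_\lambda=g^{(\gamma,0)}_{\lambda'}$ are made to depend on variables $z=(z_1,z_2,\dots)$, by replacing $x$ with $x/z_i$ on the $i$th vertical line of the lattice. That line carries the factors belonging to row $i$ of $\lambda$. Written out, the weights of a branching step from $\mu$ to $\lambda$ are as follows.
\begin{itemize}
\item[(i)] For $G^\gamma$, the shape $\lambda/\mu$ is a horizontal strip. A box in row $i$ contributes $x/z_i$, and each $i$ with $\mu_i>\lambda_{i+1}$ contributes $1-\gamma x/z_i$.
\item[(ii)] For $g^\gamma$, any skew shape is allowed. A box in row $i$ contributes $\gamma$ if it has a lower neighbour in $\lambda/\mu$, and $x/z_i$ otherwise.
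\item[(iii)] For $J^\gamma$, the shape is a vertical strip. A box in row $i$ contributes $x/(z_i+\gamma x)$, and each $k$ with $\mu'_k>\lambda'_{k+1}$ contributes $(1+\gamma x/z_{\mu'_k})^{-1}$.
\item[(iv)] For $j^\gamma$, the shape is a vertical strip. A box in row $i$ contributes $x/z_i+\gamma$ if it has a lower neighbour in $\lambda/\mu$, and $x/z_i$ otherwise.
\end{itemize}

To compare with Section \ref{s:branch}, extract the factor $1/z_i$ from each box in row $i$. Note that $g_{\lambda/\mu}(y|0)$ is supported on horizontal strips when all $\beta_i=0$: if two adjacent rows overlap, the last box of the lower one has weight $0$. Likewise $g_{\lambda/\mu}(0|w)$ is supported on vertical strips when all $\alpha_j=0$. Also, each column has one top box and one bottom box, so it does not matter to which of two vertically adjacent boxes a factor is assigned. Write $z^\lambda=\prod_iz_i^{\lambda_i}$ and $z^{-1}=(1/z_1,1/z_2,\dots)$. For $\alpha_j=0$ and $\beta_i=\gamma/z_i$ we obtain
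\begin{equation}
\label{gen1}
G^\gamma_\lambda(\bx;z)=z^{-\lambda}G_\lambda(\bx),\quad
g^\gamma_\lambda(\by;z^{-1})=z^\lambda g_\lambda(\by|0),\quad
j^\gamma_\lambda(\by;z^{-1})=z^\lambda g_\lambda(0|\by),
\end{equation}
and for $\alpha_j=\gamma/z_j$ and $\beta_i=0$ we obtain
\begin{equation}
\label{gen2}
J^\gamma_\lambda(\bx;z)=z^{-\lambda}G_{\lambda'}(\bx),\qquad
j^\gamma_\lambda(\by;z^{-1})=z^\lambda g_{\lambda'}(\by|0).
\end{equation}

\section{Eigenvector property of the transfer matrix}
\label{s:pieri}

We now show that $\sum_\lambda G_\lambda(\bx)\ket\lambda$ is an eigenvector of $t(y|w)$. Throughout this section $\nu$ is a fixed partition, $\nu_0=\infty$, and
\[
K(u)=\frac{u+w}{u-y}=\frac{1+xw}{1-xy}.
\]

\subsection{Summation over one row}
A box $(i,j)$ of $\lambda/\nu$ has an upper neighbour in $\lambda/\nu$ exactly when $j>\nu_{i-1}$. So $p_{ij}$ does not depend on $\lambda$: it is $y$ for $j\le\nu_{i-1}$ and $\beta_{i-1}$ for $j>\nu_{i-1}$. It follows that $g_{\lambda/\nu}(y|w)=\prod_iW_i(\lambda_i)$, where
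\[
W_i(\nu_i)=1,\qquad W_i(k)=(p_{ik}+w)\prod_{\nu_i<j<k}(p_{ij}+\alpha_j)\quad(k>\nu_i).
\]

\begin{prop}
\label{p:row}
We have $\sum_{k\ge\nu_1}W_1(k)f_{1,k}=Kf_{1,\nu_1}$. For $i\ge2$ and $M\ge\nu_{i-1}$,
\begin{equation}
\label{row}
\sum_{k=\nu_i}^MW_i(k)f_{i,k}=Kf_{i,\nu_i}+A\,Kf_{i-1,\nu_{i-1}}+B\,f_{i-1,M},
\end{equation}
where $A$ and $B$ do not depend on $u$, and $A$ does not depend on $M$.
\end{prop}

\begin{proof}
Fix $i$, and put $P_k=\prod_{\nu_i<j\le k}(p_{ij}+\alpha_j)$ and $F_k=P_kf_{i,k}$. For $k>\nu_i$, the relation $f_{i,k-1}=(u+\alpha_k)f_{i,k}$ gives $F_{k-1}-F_k=(u-p_{ik})P_{k-1}f_{i,k}$, so that
\[
W_i(k)f_{i,k}=\frac{p_{ik}+w}{u-p_{ik}}\,(F_{k-1}-F_k).
\]
The sum therefore telescopes on any interval where $p_{ik}$ is constant. If $i=1$, then $p_{1k}=y$ for all $k$ and $F_k$ is divisible by $x^k$, so the whole sum is $\bigl(1+\frac{y+w}{u-y}\bigr)F_{\nu_1}=Kf_{1,\nu_1}$. If $i\ge2$, write $N=\nu_{i-1}$. The left side of \eqref{row} is
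\begin{multline*}
F_{\nu_i}+\frac{y+w}{u-y}(F_{\nu_i}-F_N)+\frac{\beta_{i-1}+w}{u-\beta_{i-1}}(F_N-F_M)\\
=KF_{\nu_i}+(\beta_{i-1}-y)\,K\,\frac{F_N}{u-\beta_{i-1}}-(\beta_{i-1}+w)\,\frac{F_M}{u-\beta_{i-1}}.
\end{multline*}
Since $F_k/(u-\beta_{i-1})=P_kf_{i-1,k}$, we may take $A=(\beta_{i-1}-y)P_N$ and $B=-(\beta_{i-1}+w)P_M$.
\end{proof}

\subsection{Summation over all rows}

\begin{prop}[Pieri rule]
\label{p:pieri}
For every partition $\nu$,
\begin{equation}
\label{pieri}
\sum_\lambda g_{\lambda/\nu}(y|w)\,G_\lambda(\bx)=G_\nu(\bx)\prod_{s=1}^m\frac{1+x_sw}{1-x_sy}.
\end{equation}
\end{prop}

\begin{proof}
Both sides vanish if $\ell(\nu)>m$, so let $\ell(\nu)\le m$. We claim that for $1\le i\le m$,
\begin{equation}
\label{claim}
\sum_{\substack{\lambda_1\ge\dots\ge\lambda_i\\ \lambda_r\ge\nu_r\ (r\le i)}}W_1(\lambda_1)\cdots W_i(\lambda_i)\,[f_{1,\lambda_1},\dots,f_{i,\lambda_i},*]=[Kf_{1,\nu_1},\dots,Kf_{i,\nu_i},*],
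\end{equation}
where $*$ stands for any $m-i$ Laurent series in $x$ that do not depend on $\lambda$.

For $i=1$ this is the first assertion of Proposition \ref{p:row}. For $i\ge2$, sum first over $\lambda_i$, using \eqref{row} with $M=\lambda_{i-1}$. The term $Bf_{i-1,\lambda_{i-1}}$ is a multiple of row $i-1$ and can be dropped. What remains in row $i$ is $Kf_{i,\nu_i}+A\,Kf_{i-1,\nu_{i-1}}$, which does not depend on $\lambda$. By induction, the left side of \eqref{claim} is then
\[
[Kf_{1,\nu_1},\dots,Kf_{i-1,\nu_{i-1}},\ Kf_{i,\nu_i}+A\,Kf_{i-1,\nu_{i-1}},\ *].
\]
Now the term containing $A$ is a multiple of row $i-1$, and \eqref{claim} follows.

Take $i=m$ and extract the factor $K(u_s)$ from column $s$ on the right. By Proposition \ref{p:det}, the result is \eqref{pieri} multiplied by $\Delta_m$.
\end{proof}

\section{Cauchy identities}
\label{s:cauchy}

Keeping $\by$ and $\bw$ fixed, write
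\[
\Pi(\bx)=\prod_{i=1}^m\prod_{j=1}^n\frac{1+x_iw_j}{1-x_iy_j}.
\]

\begin{thm}
\label{t:cauchy}
For all $m,n$ and all parameters $\alpha_j,\beta_i$,
\begin{equation}
\label{main}
\sum_\lambda G_\lambda(\bx)\,g_\lambda(\by|\bw)=\Pi(\bx).
\end{equation}
In particular, \eqref{C1} and \eqref{C2} hold.
\end{thm}

\begin{proof}
Applying Proposition \ref{p:pieri} once for each pair $(y_j,w_j)$ gives
\begin{equation}
\label{iter}
\sum_\lambda G_\lambda(\bx)\,g_{\lambda/\nu}(\by|\bw)=\Pi(\bx)\,G_\nu(\bx),
\end{equation}
and \eqref{main} is the case $\nu=\varnothing$. Now take constant parameters and use \eqref{two}. Setting $\bw=0$ gives \eqref{C1}. Setting $\by=0$ gives \eqref{C2} in the variables $\bx,\bw$, once we exchange $\alpha$ with $\beta$ and $\lambda$ with $\lambda'$.
\end{proof}

The skew versions of both identities are a formal consequence.

\begin{cor}
For all partitions $\mu$ and $\nu$,
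\[
\sum_\lambda G_{\lambda\dsl\mu}(\bx)\,g_{\lambda/\nu}(\by|\bw)=\Pi(\bx)\sum_\kappa G_{\nu\dsl\kappa}(\bx)\,g_{\mu/\kappa}(\by|\bw).
\]
\end{cor}

\begin{proof}
Take new variables $\xi=(\xi_1,\dots,\xi_l)$, multiply each side by $G_\mu(\xi)$, and sum over $\mu$. By definition $\sum_\mu G_\mu(\xi)G_{\lambda\dsl\mu}(\bx)=G_\lambda(\xi,\bx)$, so \eqref{iter} turns each side into $\Pi(\xi)\Pi(\bx)G_\nu(\xi,\bx)$. By \eqref{lowest} and the linear independence of Schur polynomials, the coefficients of a possibly infinite expansion in the $G_\mu(\xi)$ with $\ell(\mu)\le l$ are unique. As $l$ is arbitrary, the identity holds for every $\mu$.
\end{proof}

The next three identities contain Theorem 8 and Corollaries 1 and 2 of \cite{GZJ}.

\begin{cor}
The generalised polynomials satisfy
\begin{gather*}
\sum_\lambda G^\gamma_\lambda(\bx;z)\,g^\gamma_\lambda(\by;z^{-1})=\sum_\lambda J^\gamma_\lambda(\bx;z)\,j^\gamma_\lambda(\by;z^{-1})=\prod_{i=1}^m\prod_{j=1}^n\frac1{1-x_iy_j},\\
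\sum_\lambda G^\gamma_\lambda(\bx;z)\,j^\gamma_\lambda(\by;z^{-1})=\prod_{i=1}^m\prod_{j=1}^n(1+x_iy_j).
\end{gather*}
\end{cor}

\begin{proof}
Substitute \eqref{gen1} or \eqref{gen2}. The monomials $z^{\pm\lambda}$ cancel, and each sum becomes a case of \eqref{main}.
\end{proof}

\begin{rmk*}
The eigenvalues in \eqref{pieri}, together with the uniqueness of expansions in the $G_\lambda$, show that the matrices $t(y|w)$ commute with one another, that $t(0|0)=1$, and that they satisfy the inversion relation $t(y|w)\,t(-w|-y)=1$. In particular $g_\lambda(\by|0)$ defines a symmetric function. Identity \eqref{main} at $\bw=0$ then says that these functions are Hall dual to the bialternants of Proposition \ref{p:det}. So the agreement of the branching formulas with the original definitions in \cite{Y17} is also a consequence of the proof.
\end{rmk*}

\end{document}
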